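\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\Ac{\mathcal A}
\newcommand\Xc{\mathcal X}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\re{Re}

\title{Pencils and Milnor monodromy of order five for line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Papadima and Suciu predicts that the monodromy on the first cohomology of the Milnor fiber of a non-concurrent line arrangement has no eigenvalue of order five. We prove that any pencil of curves producing such an eigenvalue has a base point lying on at least ten lines. In particular, for arrangements with points of multiplicity at most nine, the constant characters of order five lie on no positive dimensional component of the characteristic variety. The proof rests on two inequalities for the Hermitian angles between the lines through a base point. As a by-product, for these arrangements an eigenvalue of order five can only come from one specific abelian surface with complex multiplication.
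\end{abstract}

\maketitle

\section{Introduction}

The monodromy of the Milnor fiber is one of the basic invariants of a line arrangement, and it is still poorly understood. Let $\Ac: f=0$ be an arrangement of $d$ lines in the complex plane $\PP^2$, not all through one point, and let $F\subset\C^3$ be the surface $f=1$. Papadima and Suciu conjectured that an eigenvalue of the monodromy on $H^1(F,\C)$ whose order is a prime power has order $2$, $3$ or $4$, and they proposed combinatorial formulas for the multiplicities \cite{PS}. The formula for the prime $2$ was disproved by Yoshinaga \cite{Yo}, but the statement on the orders remains open. Recently Xie, Yu and Zheng restricted the eigenvalues by means of inequalities of Hirzebruch type \cite{XYZ}.

The standard way to produce an eigenvalue is to pull back differential forms from a curve, by a pencil whose special members contain the lines; see \cite{FY,DP}. For the order five, the simplest candidate is a $5$-net. There are no $5$-nets, by the theorem of Stipins and Yuzvinsky \cite{St,Yu}. However, a pencil with only three special members can also give the order five, if some of its lines are counted twice or three times. The bound of \cite{Yu} on the number of completely reducible members says nothing about these pencils, and their numbers of multiple points are compatible with Langer's inequality \cite{La}; see Remark \ref{rem:langer}.

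In this paper we exclude them when each base point lies on five lines, which is the least possible number. We allow the special members to have components outside the arrangement, so the result covers translated components of the characteristic variety as well as multinets. This falls short of the conjecture. Two cases of the order five are left open: pencils with a base point on ten or more lines, and eigenvalues which come from no pencil. For arrangements with points of multiplicity at most nine, we reduce the second case to a single abelian surface.

\medskip

The paper is organized as follows. In Section \ref{sec:prelim} we recall how pencils give eigenvalues, and we list the possible base points in Proposition \ref{prop:types}.

In Section \ref{sec:angles} we measure angles between lines with a balanced Hermitian metric. Such metrics were used by de Borbon and Panov to prove inequalities of Hirzebruch type \cite{BP}. Here we sum only over pairs of lines in different members of the pencil. The main point is that the linear relation between the tangent cones of three members bounds these angles; see Propositions \ref{prop:II} and \ref{prop:III}.

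In Section \ref{sec:main} we prove our main result, Theorem \ref{thm:main}, and derive Corollaries \ref{cor:components} and \ref{cor:CM}.

\section{Preliminaries on arrangements and pencils}\label{sec:prelim}

Throughout, $\Ac:f=0$ is an arrangement of $d$ lines in $\PP^2$, not all concurrent, with complement $U$. We write $\ell_L$ for a linear form defining $L\in\Ac$. The multiplicity of a point is the number of lines of $\Ac$ through it. The eigenvalues of the monodromy are $d$-th roots of unity, so we assume that $5$ divides $d$.

\subsection{The cyclic cover of degree five}

Let $X$ be the blow-up of $\PP^2$ at the points of multiplicity at least $3$, and let $Y$ be the normalization of $X$ in the field $\C(X)\big((f/x^d)^{1/5}\big)$. The group $\mu_5$ acts on $Y$ with quotient $X$. The branch divisor has normal crossings, so $Y$ has only cyclic quotient singularities \cite[Chapter III]{BHPV}. Let $\tilde Y$ be an equivariant resolution.

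Let $\zeta$ be a primitive fifth root of unity. The part of $H^1(F,\C)$ with eigenvalues different from $1$ is pure of weight one \cite{DP}, and hence
\begin{equation}\label{eq:pure}
H^1(F,\C)_\zeta\simeq H^1(\tilde Y,\C)_\zeta .
\end{equation}
We denote by $\chi_\zeta$ the character of $\pi_1(U)$ sending every meridian to $\zeta$. The characteristic variety of $U$ is the set of characters $\chi$ such that $H^1(U,\C_\chi)\neq0$.

\begin{defn}\label{def:induce}
A pencil of plane curves without fixed component induces the cover $Y$ if it has $k\geq3$ distinct members $G_1=0,\ldots,G_k=0$ such that, for some integers $c_1,\ldots,c_k$ prime to $5$,
\begin{equation}\label{eq:cong}
\sum_j c_j\equiv0\quad\text{and}\quad \dv(f)\equiv\sum_j c_j\dv(G_j)\pmod 5 .
\end{equation}
\end{defn}

Let $\phi:\PP^2\dashrightarrow\PP^1$ be such a pencil. Choose a coordinate $t$ in which the members $G_j$ have finite values $t_j$, and set $g=\prod(t-t_j)^{c_j}$. Then \eqref{eq:cong} says that $f/x^d$ equals $g(\phi)$ times a fifth power. Equivalently, $\phi$ lifts to an equivariant rational map from $Y$ to the smooth projective curve
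$$C:\ w^5=g(t).$$
This curve has genus $2(k-2)>0$, and the pull-backs of its differential forms give eigenvalues of order five by \eqref{eq:pure}.

\begin{lem}\label{lem:arapura}
If $\chi_\zeta$ lies on a positive dimensional component of the characteristic variety of $U$, then some pencil induces $Y$.
\end{lem}

\begin{proof}
By Arapura's theorem, in the form given in \cite{ACM}, such a component is the pull-back of a component of the characteristic variety of an orbifold curve $B$, by a surjective orbifold morphism $\phi:U\to B$ with connected general fiber. So $\chi_\zeta=\phi^*\psi$ with $H^1(\pi_1^{\rm orb}(B),\C_\psi)\neq0$. The curve $B$ is open in $\PP^1$, and $\psi$ has order five because $\phi$ is surjective on fundamental groups.

Let $t_1,\ldots,t_k\in\PP^1$ be the points around which $\psi$ is non-trivial, with monodromies $\zeta^{c_j}$. Comparing the monodromies of $\chi_\zeta$ and $\phi^*\psi$ around each irreducible plane curve gives \eqref{eq:cong}. The member over a puncture of $B$ consists of lines of $\Ac$, so every puncture is one of the $t_j$. Hence $H^1(\pi_1^{\rm orb}(B),\C_\psi)$ has dimension $k-2$, and $k\geq3$.
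\end{proof}

\subsection{Base points}

Fix a pencil inducing $Y$. By \eqref{eq:cong} we can write
\begin{equation}\label{eq:Gj}
G_j=H_j^5\prod_{L\in\Ac_j}\ell_L^{m_L},\qquad 1\leq m_L\leq4,\quad c_jm_L\equiv1\pmod5,
\end{equation}
where $\Ac$ is the disjoint union of the classes $\Ac_1,\ldots,\Ac_k$, some of which may be empty. Note that $m_L$ depends only on the class of $L$.

For $p\in\PP^2$, let $V_p$ be the two dimensional space of linear forms vanishing at $p$. The tangent cone of $G_j$ at $p$ is defined by a product $Q_j$ of elements of $V_p$.

\begin{prop}\label{prop:types}
Let $p$ be a base point of the pencil. Then the multiplicity of $p$ is a positive multiple of $5$, and the forms $Q_j$ are distinct members of a base point free pencil of binary forms of some degree $n$. If $p$ has multiplicity $5$, then one of the following holds, up to constants and renumbering, where $\ell_1,\ldots,\ell_5$ define the lines of $\Ac$ through $p$.
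\begin{itemize}
\item[I)] $k=5$, $n=1$, and $Q_j=\ell_j$ for all $j$.
\item[II)] $k=3$, $n=2$, and $(Q_1,Q_2,Q_3)=(\ell_1\ell_2,\ \ell_3\ell_4,\ \ell_5^2)$.
\item[III)] $k=3$, $n=3$, and $(Q_1,Q_2,Q_3)=(\ell_1^3,\ \ell_2^3,\ \ell_3\ell_4\ell_5)$.
\item[IV)] $k=3$, $n=5$, and the five lines belong to the same class.
\end{itemize}
In the first three cases the exponents are the numbers $m_L$.
\end{prop}

\begin{proof}
Since $C$ has positive genus, the map $\tilde Y\dashrightarrow C$ is a morphism and contracts all rational curves. So $Y\to C$ is a morphism, and so is its quotient $\phi:X\to\PP^1$. It follows that $p$ is blown up in $X$ and that its exceptional curve maps onto $\PP^1$, with some degree $n\geq1$. This means that all members have multiplicity $n$ at $p$, and that their tangent cones form a base point free pencil. By \eqref{eq:cong}, the multiplicity of $p$ is congruent to $n\sum c_j\equiv0$.

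Assume that it equals $5$. Let $s$ be the number of distinct linear factors of $Q_1\cdots Q_k$ other than the $\ell_i$. By \eqref{eq:Gj} each of them has exponent at least $5$. Counting degrees and applying the Riemann--Hurwitz formula, we get
\begin{equation}\label{eq:RH}
kn\geq5+5s,\qquad 5+s\geq(k-2)n+2 .
\end{equation}
Eliminating $s$ gives $(4k-10)n\leq10$. If $k\geq4$, then $n=1$ and $k\leq5$. As $kn\geq5$, we are in case I.

Let now $k=3$, so that $2\leq n\leq5$. If $n=5$, then \eqref{eq:RH} forces $s=2$, and each $\ell_i$ is a simple factor. The number of $\ell_i$ dividing a given $Q_j$ is then a multiple of $5$, and we are in case IV.

If $n\leq4$, then no $H_j$ vanishes at $p$. So $s=0$, and $n\leq3$ by \eqref{eq:RH}. All the linear factors of a given $Q_j$ have the same exponent, which is therefore $1$ or $n$. There are five factors in total, and this gives cases II and III.
\end{proof}

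Let $\Xc$ be the set of points where two lines of different classes meet. These are base points of the pencil.

\begin{prop}\label{prop:multinet}
Assume that $Y$ is induced by a pencil all of whose base points have multiplicity $5$. Then the pencil can be chosen so that the following properties hold.
\begin{itemize}
\item[i)] All the classes are non-empty, and all the points of $\Xc$ have the same type, which is I, II or III.
\item[ii)] The weight $e=\sum_{L\in\Ac_j}m_L$ does not depend on $j$. Moreover $e^2=n^2|\Xc|$ and $e\geq2n$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $\Ac=\Ac_1$. The pencil has a base point, which must be of type IV, so $k=3$. After rescaling, $G_2=H_2^5$, $G_3=H_3^5$ and $G_1=H_2^5-H_3^5$. The pencil spanned by $H_2$ and $H_3$ has the same base points, and it induces $Y$ through the five members $H_2-\zeta^iH_3$. Its base points have type I. Hence we may assume that at least two classes are non-empty.

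Then $\Xc\neq\emptyset$, and no point of $\Xc$ has type IV. So all the classes are non-empty. The type is determined by $k$ and by the numbers $m_L$, which proves i).

For $L\in\Ac_i$ and $j\neq i$, the weight of $\Ac_j$ equals $n|L\cap\Xc|$. Since $k\geq3$, all the classes have the same weight $e$, a multiple of $n$. Counting the pairs in $\Ac_1\times\Ac_2$ with their weights gives $e^2=n^2|\Xc|$. If $e=n$, then $\Xc$ is a single point lying on every line, which is excluded.
\end{proof}

In the language of \cite{FY}, we have obtained a weak multinet with base locus $\Xc$.

\begin{rem}\label{rem:langer}
Set $e=an$. Then $d=5a$, and $\Xc$ consists of $a^2$ quintuple points. If all the other multiple points are double, there are $5a(a-1)/2$ of them. Writing $t_m$ for the number of points of multiplicity $m$, Langer's inequality \cite{La} reads
$$t_2+\tfrac34t_3\geq d+\sum_{m\geq5}\Big(\frac{m^2}4-m\Big)t_m .$$
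The numbers above satisfy it for every $a\geq6$. So we need to use the position of the five lines through a point, and not only their number.
\end{rem}

\section{Hermitian angles at the base points}\label{sec:angles}

In this section we keep the notation and the conclusions of Proposition \ref{prop:multinet}. We bound the average of a local invariant from above, and then each of its values from below.

\subsection{Balanced metrics}

Let $V$ be the three dimensional space of linear forms. Given a Hermitian metric on $V$ and a nonzero $\ell\in V$, let $\pi_\ell$ be the orthogonal projection on $\C\ell$. We write $\pi_L$ for $\pi_{\ell_L}$. One has
$$\tr(\pi_\ell\pi_{\ell'})=\frac{|\langle\ell,\ell'\rangle|^2}{|\ell|^2|\ell'|^2}.$$

\begin{lem}\label{lem:balanced}
There is a Hermitian metric on $V$ such that $\sum_{L\in\Ac}m_L\pi_L=\frac{ke}3\,\mathrm{Id}$.
\end{lem}

\begin{proof}
The total weight is $W=ke$. A single line has weight at most $n\leq e/2<W/3$. The lines through a point of $\Xc$ have total weight $kn\leq W/2$, and those through any other point have total weight at most $e\leq W/3$.

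A weighted configuration of points in $\PP(V)$ is stable if each point has weight less than $W/3$ and each line has weight less than $2W/3$; see \cite[Chapter 11]{Do}. So the $\mathrm{SL}(V)$-orbit of $\bigotimes_L\ell_L^{\otimes m_L}$ is closed. As in the theorem of Kempf and Ness \cite{KN}, the function $\sum m_L\log|\ell_L|^2$ then attains its minimum on the set of metrics of fixed determinant. At a minimum, its derivative in the direction of a traceless Hermitian operator $\xi$ is $\tr(\xi\sum m_L\pi_L)=0$. Hence $\sum m_L\pi_L$ is scalar, and its trace is $W$.
\end{proof}

Fix such a metric. For $p\in\Xc$ we set
$$\tau_j=\frac1n\sum_{L\in\Ac_j,\ p\in L}m_L\pi_L,\qquad \sigma_p=\sum_{i<j}\tr(\tau_i\tau_j).$$
Each $\tau_j$ can be regarded as a Hermitian operator of trace one on $V_p$.

\begin{prop}\label{prop:average}
The average of $\sigma_p$ over $p\in\Xc$ is at most $k(k-1)/6$.
\end{prop}

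\begin{proof}
Let $T_j=\sum_{L\in\Ac_j}m_L\pi_L$. This is a Hermitian operator of trace $e$ on $V$, so $\tr(T_j^2)\geq e^2/3$. Two lines of different classes meet in exactly one point of $\Xc$. Using Lemma \ref{lem:balanced}, we get
$$2n^2\sum_{p\in\Xc}\sigma_p=\sum_{i\neq j}\tr(T_iT_j)=\frac{k^2e^2}3-\sum_j\tr(T_j^2)\leq\frac{k(k-1)e^2}3 .$$
The claim follows from $e^2=n^2|\Xc|$.
\end{proof}

\subsection{Local inequalities}

For $k=3$ the bound above equals $1$. We show that the linear dependence of $Q_1,Q_2,Q_3$ forces the opposite inequality at each point. The next two results hold for every Hermitian metric on $V_p$.

\begin{prop}\label{prop:II}
If $p$ has type II, then $\sigma_p>1$.
\end{prop}

\begin{proof}
Choose an orthonormal basis $a,b$ of $V_p$ with $a$ proportional to $\ell_5$. As $Q_1$ and $Q_2$ are prime to $a$, up to constants we have
$$Q_i=(u_ia+b)(v_ia+b),\qquad u_i\neq v_i,\quad i=1,2.$$
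Since $Q_1$, $Q_2$ and $a^2$ are linearly dependent, $u_1+v_1=u_2+v_2$. Call this number $2\beta$. Multiplying $a$ by a scalar of modulus one, we may assume that $\beta$ is real.

In the basis $a,b$ we have
$$\pi_{ua+b}=\frac1{1+|u|^2}\begin{pmatrix}|u|^2&u\\ \bar u&1\end{pmatrix},\qquad \tau_3=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
For $i=1,2$, let $(x_i,y_i)$ be the first row of $\tau_i$. Then
\begin{align*}
\sigma_p&=x_1+x_2+x_1x_2+(1-x_1)(1-x_2)+2\re(y_1\bar y_2)\\
&=1+2\big(x_1x_2+\re(y_1\bar y_2)\big).
\end{align*}
Set $w_i=u_iv_i$ and $N_i=(1+|u_i|^2)(1+|v_i|^2)$. Averaging the two projections gives
$$N_ix_i=P_i:=\frac{|u_i|^2+|v_i|^2}2+|w_i|^2,\qquad
N_iy_i=\frac{u_i+v_i+w_i(\bar u_i+\bar v_i)}2=\beta(1+w_i).$$
So we have to prove that
$$\Delta:=P_1P_2+\beta^2\re\big((1+w_1)(1+\bar w_2)\big)>0 .$$

This is clear if $\beta=0$, since $u_i\neq v_i$ implies $P_i>0$. Assume $\beta\neq0$. Set $r_i=|w_i|$ and choose the numbering so that $r_1\leq r_2$. The quantity $(|u_i|^2+|v_i|^2)/2$ is at least $\beta^2$ and at least $r_i$. Hence
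$$P_1P_2\geq\beta^2P_2+r_1^2P_2\geq\beta^2(r_2+r_2^2)+r_1^2\beta^2 .$$
On the other hand $\re\big((1+w_1)(1+\bar w_2)\big)\geq1-r_1-r_2-r_1r_2$. Therefore
\[\Delta\geq\beta^2\big((1-r_1+r_1^2)+r_2(r_2-r_1)\big)>0 .\qedhere\]
\end{proof}

\begin{prop}\label{prop:III}
If $p$ has type III, then $\sigma_p\geq1+\tr(\pi_{\ell_1}\pi_{\ell_2})$.
\end{prop}

\begin{proof}
Choose unit vectors $a,b$ proportional to $\ell_1,\ell_2$ such that $\rho=\langle a,b\rangle$ lies in $[0,1)$. The form $Q_3$ is a linear combination of $a^3$ and $b^3$ with nonzero coefficients. So its factors are $a+z_ib$, where $z_1,z_2,z_3$ are the cube roots of a nonzero number. They have a common modulus $r$, and their sum is zero.

For $\ell=a+z_ib$ we have
$$|\ell|^2=(1+r^2)(1+\kappa_i),\qquad \kappa_i=\frac{2\rho\re z_i}{1+r^2}.$$
Thus $|\kappa_i|\leq\rho$ and $\kappa_1+\kappa_2+\kappa_3=0$. The Gram determinants of $(\ell,a)$ and $(\ell,b)$ are $r^2(1-\rho^2)$ and $1-\rho^2$ respectively. Hence
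$$\tr(\pi_\ell\pi_a)+\tr(\pi_\ell\pi_b)=2-\frac{1-\rho^2}{1+\kappa_i}\geq2-\frac{1-\kappa_i^2}{1+\kappa_i}=1+\kappa_i .$$
Averaging over $i$ gives $\tr(\tau_3\tau_1)+\tr(\tau_3\tau_2)\geq1$. It remains to add $\tr(\tau_1\tau_2)=\tr(\pi_a\pi_b)$.
\end{proof}

\begin{exmp}\label{ex:monomial}
The inequality of Proposition \ref{prop:III} is sharp, and it has no analogue at a base point with $k=3$ and $n=1$. Consider the twelve lines of the pencil with members
$$x^3(y^3-z^3),\qquad y^3(z^3-x^3),\qquad z^3(x^3-y^3).$$
The metric for which $x,y,z$ is orthonormal is balanced. At each of the three coordinate points the tangent cones are as in type III, and $\sigma_p=1$. The other nine base points are triple points with $n=1$, and there $\sigma_p=3/4$.
\end{exmp}

\section{Monodromy of order five}\label{sec:main}

In this section we compare the two kinds of bounds. We then draw the consequences for the characteristic variety and for the Milnor fiber.

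\begin{thm}\label{thm:main}
Let $\Ac$ be an arrangement of non-concurrent lines in the complex projective plane, whose number of lines is divisible by $5$. Then every pencil which induces the cover $Y$ has a base point lying on at least ten lines of $\Ac$.
\end{thm}

\begin{proof}
Suppose not. By Proposition \ref{prop:types}, all the base points have multiplicity $5$. So Proposition \ref{prop:multinet} applies, and we consider the common type of the points of $\Xc$.

In type I, the $\tau_j$ are five orthogonal projections of rank one in the plane $V_p$. Their sum $\tau$ has trace $5$, so $\tr(\tau^2)\geq25/2$ and
$$\sigma_p=\frac{\tr(\tau^2)-5}2\geq\frac{15}4 .$$
This contradicts the bound $10/3$ of Proposition \ref{prop:average}. This case also follows from \cite{St,Yu}.

In type II, Proposition \ref{prop:II} gives $\sigma_p>1$ for all $p\in\Xc$, while the average is at most $1$. This is again a contradiction.

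In type III, Propositions \ref{prop:average} and \ref{prop:III} show that $\ell_1$ and $\ell_2$ are orthogonal at every point of $\Xc$. So $\ell_L$ is orthogonal to $\ell_{L'}$ for all $L\in\Ac_1$ and $L'\in\Ac_2$. Each of these two classes has $e/3\geq2$ lines. We obtain two orthogonal subspaces of $V$ of dimension at least $2$, which is impossible.
\end{proof}

The following consequence is immediate from Theorem \ref{thm:main}, Lemma \ref{lem:arapura} and the first claim of Proposition \ref{prop:types}.

\begin{cor}\label{cor:components}
Assume that $\Ac$ has no point of multiplicity $5m$ with $m\geq2$; this holds for instance if all the multiplicities are at most $9$. Then no pencil induces $Y$. In particular $\chi_\zeta$ lies on no positive dimensional component of the characteristic variety of $U$, whether translated or not.
\end{cor}

Finally, we describe the only way in which such an arrangement could still have an eigenvalue of order five. The relation between pencils and complex multiplication for cyclic covers of the plane was studied in \cite{ACL}. Let $J$ be the Jacobian of the curve $y^2=x^5+1$.

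\begin{cor}\label{cor:CM}
Let $\Ac$ be as in Corollary \ref{cor:components}, and assume that $r=\dim H^1(F,\C)_\zeta$ is positive. Then the Albanese variety of $\tilde Y$ is isogenous to $J^r$, and the Albanese image of $\tilde Y$ is a surface.
\end{cor}

\begin{proof}
We first note that $\tilde Y$ has no equivariant morphism onto a curve $C$ of positive genus. Indeed, $C/\mu_5$ would be dominated by $\PP^2$, hence rational. So $\C(C)=\C(t,w)$ with $w^5=g(t)$, where $w$ can be chosen with the same eigenvalue as $(f/x^d)^{1/5}$. Then $f/x^d$ equals $g(t)$ times a fifth power in $\C(X)$. As $C\to\PP^1$ has at least three branch points, the pencil $t$ induces $Y$, against Corollary \ref{cor:components}.

The space $H^1(\tilde Y,\Q)$ has no invariants, so by \eqref{eq:pure} it has dimension $r$ over $\Q(\zeta)$. The Albanese map is therefore non-constant. By the previous paragraph its image is not a curve.

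Suppose that an eigenspace $H^1(\tilde Y,\C)_\lambda$ has nonzero components of both types $(1,0)$ and $(0,1)$. Then there are nonzero holomorphic $1$-forms $\alpha$ and $\alpha'$ with eigenvalues $\lambda$ and $\bar\lambda$. The form $\alpha\wedge\alpha'$ is invariant, so it vanishes because $X$ is rational. By the Castelnuovo--de Franchis theorem \cite[Chapter IV]{BHPV}, both forms are pulled back by a fibration onto a curve of genus at least $2$. This fibration is tangent to the kernel of the eigenform $\alpha$, so it is equivariant, a contradiction.

Thus each eigenspace has a single Hodge type. It follows that every $\Q(\zeta)$-line in $H^1(\tilde Y,\Q)$ is a Hodge substructure with complex multiplication by $\Q(\zeta)$. The four CM types of this field form one Galois orbit, so each of these substructures is isomorphic to $H^1(J,\Q)$.
\end{proof}

\end{document}
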